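\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Extinction Times in the Logistic Epidemic: a Short Proof]
{A Short Proof of the Gumbel Law for Extinction Times in the Subcritical SIS Logistic Epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brightwell, House and Luczak showed that the extinction time of the stochastic SIS logistic
epidemic has Gumbel fluctuations everywhere below the critical window, and gave an asymptotic
formula for its mean. Their proof, and a later one by Foxall, follow the epidemic through three
phases, with a different argument for each.

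We prove the full theorem from a single estimate. After a fractional linear change of the state
variable, the extinction probability of a linear birth-and-death chain almost solves the backward
equation of the epidemic, with an error that is uniform over all states. Checking this takes one
Taylor expansion. The estimate also gives an explicit rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from epidemiology}

Once control measures have pushed the basic reproduction ratio of a disease below~1, the
practical question is how long they must be kept in place. The question is most delicate when the
ratio is only just below~1. The shortage of susceptibles then drives the early decline, chance
determines how long the last cases linger, and both effects appear in the extinction time.

The simplest model with both effects is the stochastic SIS logistic process, for which
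Brightwell, House and Luczak~(2018) answered the question by analysing the early, middle and late
parts of the epidemic in turn. Our purpose is to show that the two effects can be handled at once,
and that the proof then becomes much shorter.

\subsection{Technical background and outline}

Fix a population size $N$, an infection rate $\lambda>0$ and a recovery rate $\mu>\lambda$. The
number $X_N(t)$ of infectives is the Markov chain on $\{0,\dots,N\}$ that jumps
\begin{align*}
k &\to k+1 \quad\text{at rate}\quad \lambda k(1-k/N),\\
k &\to k-1 \quad\text{at rate}\quad \mu k .
\end{align*}
The extinction time $T_N$ is the time at which it is absorbed at~$0$. We write $\Pr_n$ and $\E_n$
when $X_N(0)=n$.

The model goes back to Feller~(1939) and Weiss and Dishon~(1971); see N\aa sell~(2011) for its
history. For fixed $\lambda<\mu$ and $X_N(0)$ of order $N$, Doering, Sargsyan and Sander~(2005)
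found $\E T_N$ up to a bounded error. For fixed rates, a Gumbel limit can also be extracted from
the general results of Barbour, Hamza, Kaspi and Klebaner~(2015). The following result is
Theorem~1.1 of Brightwell, House and Luczak~(2018), and allows $\mu-\lambda$ to tend to~$0$. In
it, $W$ is a standard Gumbel variable, so that $\Pr(W\le w)=e^{-e^{-w}}$ and $\E W$ is Euler's
constant~$\gamma$.

\begin{theorem}\label{thm.main}
Let $\lambda=\lambda(N)$ and $\mu=\mu(N)$ be bounded away from $0$ and $\infty$, and let the
initial states $X_N(0)$ be deterministic. Assume that $(\mu-\lambda)N^{1/2}\to\infty$ and
$(\mu-\lambda)X_N(0)\to\infty$, and put
\[
m_N=\log N+2\log(\mu-\lambda)-\log\Big(1+\frac{(\mu-\lambda)N}{\lambda X_N(0)}\Big)
-\log\mu-\log\lambda .
\]
Then, as $N\to\infty$,
\[
(\mu-\lambda)T_N-m_N\to W\ \text{ in distribution},
\qquad\text{and}\qquad
\E T_N=\frac{m_N+\gamma+o(1)}{\mu-\lambda}.
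\]
\end{theorem}

The original proof uses a differential inequality for the mean in an initial phase, exponential
martingales and a stability lemma in an intermediate phase, and a sandwich between two linear
chains in a final phase. The phases are then joined by a monotone coupling. Foxall~(2021) reproves
the limit law as part of a classification of all regimes, keeping the three phases but treating
the middle one differently. Hathcock and Strogatz~(2022) derive Gumbel limits for a class of
birth-and-death chains from their cumulants. They take the ratio of birth rate to death rate to be
bounded away from~1, and use properties of the cumulants that they check at low orders and
conjecture in general.

We shall deduce Theorem~\ref{thm.main} from one inequality. Set
\begin{equation}\label{eq.notation}
\delta=\mu-\lambda,\qquad a=\frac{\lambda}{\delta N},\qquad h(x)=\frac{x}{1+ax},\qquad
q(t)=\Big(1+\frac{\delta}{\mu(e^{\delta t}-1)}\Big)^{-1},
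\end{equation}
with $q(0)=0$.

\begin{theorem}\label{thm.compare}
For all $0<\lambda<\mu$, all $1\le n\le N$ and all $t\ge0$,
\[
\big|\Pr_n(T_N\le t)-q(t)^{h(n)}\big|\le 51\,a\,(1+\mu t).
\]
\end{theorem}

Here is the reason to expect such a formula. A linear birth-and-death chain with rates
$\lambda k$ and $\mu k$, started from $n$, is extinct at time $t$ with probability $q(t)^n$
(Kendall 1948). Its drift at $x$ is $-\delta x$, whereas the drift of the epidemic is
$-\delta x(1+ax)$. The function $h$ turns the second drift into the first, since
\[
-\delta x(1+ax)\,h'(x)=-\delta h(x).
\]
It also distorts the noise, but hardly at all while $ax$ is small, and that is the only range in
which noise matters. So the epidemic started from $n$ should die out like a linear chain started
from $h(n)$.

The ingredients are not new. The function $h$ is the classical linearisation of the logistic
differential equation. It appears in Brightwell, House and Luczak~(2018) through their function
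$s(x)=-\log(h(Nx)/N)$. In their Section~9 they also derive, as a consequence of their theorem, a
closed-form approximation to $\Pr(T_N\le t)$ in terms of the deterministic solution. This suggested
reversing the order of the argument: we guess a closed form first, and test it against the backward
equation. The test is the usual way of comparing semigroups through their generators (Trotter 1958;
Ethier and Kurtz 1986, Chapter~1). What we have not found in earlier work is that $q(t)^{h(n)}$
passes this test uniformly over the whole state space. It is this uniformity that removes the need
for phases, couplings and concentration estimates.

Theorem~\ref{thm.compare} is proved in Section~\ref{sec.compare}, using only calculus and the
Kolmogorov equations for a finite chain. In Section~\ref{sec.proof} we deduce
Theorem~\ref{thm.main}, including the control of the tails that is needed to pass from the limit
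law to the mean. Section~\ref{sec.finite}, which is not needed for Theorem~\ref{thm.main}, records
what the same estimates say about fixed $N$ and about small initial states.

\section{A single phase: comparison with a linear birth-and-death chain}\label{sec.compare}

Measuring time in units of $1/\mu$ replaces $(\lambda,\mu)$ by $(\lambda/\mu,1)$ and changes
neither $a$ nor $h$. So in this section we take $\mu=1$ and $\delta=1-\lambda\in(0,1)$. We also
assume that $a\le1$, as Theorem~\ref{thm.compare} is trivial otherwise.

Let $f(t,k)=q(t)^{h(k)}$ for $k\ge1$, and $f(t,0)=1$. The generator $L$ of the chain acts by
\[
Lf(t,k)=k\big(f(t,k-1)-f(t,k)\big)+\lambda k(1-k/N)\big(f(t,k+1)-f(t,k)\big).
\]
Our main task is to show that $f$ nearly satisfies the backward equation $\partial_tf=Lf$.

\begin{lemma}\label{lem.residual}
For all $t>0$ and $0\le k\le N$,
\[
|Lf(t,k)-\partial_tf(t,k)|\le 17a\,(1+t^{-3/4}).
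\]
\end{lemma}

\begin{proof}
Both terms vanish at $k=0$, so fix $k\ge1$ and $t>0$. Write
\[
y=h(k),\qquad d=h(k)-h(k-1),\qquad u=h(k+1)-h(k),\qquad b=\lambda k(1-k/N).
\]
Thus $h(X_N)$ steps down from $y$ by $d$ at rate $k$, and up by $u$ at rate $b$. Write also
$q(t)=e^{-\theta}$, where $\theta>0$, and $\rho(x)=e^{\theta x}-1-\theta x$. Differentiating
\eqref{eq.notation} gives $q'=(1-q)(1-\lambda q)$, that is,
$q'/q=(e^{\theta}-1)+\lambda(e^{-\theta}-1)$. Also
$Lf/f=k(e^{\theta d}-1)+b(e^{-\theta u}-1)$. Hence
\begin{equation}\label{eq.two}
\begin{aligned}
Lf/f&=\theta\,(kd-bu)+k\rho(d)+b\rho(-u),\\
\partial_tf/f&=\theta\,\delta y+y\rho(1)+\lambda y\rho(-1).
\end{aligned}
\end{equation}
We compare these two lines term by term.

Put $p=1/(1+ak)$, so that $y=kp$ and $1-p=ay$. From the definition of $h$, and since
$\lambda/N=a\delta$,
\begin{equation}\label{eq.exact}
d=\frac{p^2}{1-ap},\qquad u=\frac{p^2}{1+ap},\qquad
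b=\lambda k-a\delta k^2=k\Big(1-\frac\delta p\Big).
\end{equation}
As $k\ge1$, we have $1-ap\ge1-ay=p$ and $1+ap\le1+ak=1/p$. Therefore the step sizes satisfy
\begin{equation}\label{eq.steps}
1-3ay\le p^3\le u\le d\le p\le1 .
\end{equation}
For the rates, note that $k-y=aky$ lies in $[0,ak^2]$, so that
$b-\lambda y=\lambda(k-y)-a\delta k^2$ is a difference of two numbers in $[0,ak^2]$. Thus
\begin{equation}\label{eq.rates}
|k-y|\le ak^2,\qquad |b-\lambda y|\le ak^2 .
\end{equation}

For the first terms in \eqref{eq.two}, the formulae \eqref{eq.exact} give
\[
kd-bu=k(d-u)+\frac{\delta ku}{p}=\frac{2ayd+\delta y}{1+ap}
=\delta y+ay\,\frac{2d-\delta p}{1+ap},
\]
and so $|kd-bu-\delta y|\le2ay$.

For the other terms, let $M=\theta^2e^\theta$. We have $\rho(0)=\rho'(0)=0$ and $0\le\rho''\le M$
on $[-1,1]$, so $0\le\rho(x)\le Mx^2/2$ and $|\rho'(x)|\le M$ there. By \eqref{eq.steps} and
\eqref{eq.rates},
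\[
|k\rho(d)-y\rho(1)|\le|k-y|\,\rho(d)+y\,|\rho(d)-\rho(1)|
\le ak^2\cdot\tfrac12Mp^2+y\cdot M\cdot3ay=\tfrac72aMy^2 .
\]
The same line, with $b,\lambda y,-u,-1$ in place of $k,y,d,1$ in the first two expressions, gives
$|b\rho(-u)-\lambda y\rho(-1)|\le\tfrac72aMy^2$.

Now set $z=\theta y$, so that $f=e^{-z}$. Adding the three bounds, we obtain
\[
|Lf-\partial_tf|\le a\,e^{-z}\big(2z+7z^2e^{\theta}\big)
\le a\cdot(2z+7z^2)e^{-z/2}\cdot e^{\theta-z/2}.
\]
The middle factor is at most $4/e+112/e^2<17$. For the last factor, we have $y\ge h(1)\ge1/2$
because $a\le1$, and $e^\theta=1+\delta/(e^{\delta t}-1)\le1+1/t$. Hence
$e^{\theta-z/2}\le e^{3\theta/4}\le1+t^{-3/4}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.compare}]
The case $t=0$ is trivial. For $t>0$, consider the finite sum
\[
\Phi(s)=\E_nf(t-s,X_N(s))=\sum_{k=0}^N\Pr_n(X_N(s)=k)\,f(t-s,k).
\]
It is continuous on $[0,t]$, with $\Phi(0)=q(t)^{h(n)}$. Since $f(0,\cdot)$ is the indicator of
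the state~$0$, we have $\Phi(t)=\Pr_n(T_N\le t)$. For $0<s<t$, the Kolmogorov forward equations
give $\Phi'(s)=\E_n\big[(Lf-\partial_tf)(t-s,X_N(s))\big]$. By Lemma~\ref{lem.residual}, and since
$4t^{1/4}\le t+3$,
\[
|\Phi(t)-\Phi(0)|\le17a\int_0^t(1+s^{-3/4})\,ds=17a\,(t+4t^{1/4})\le51a\,(1+t).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

Write $n=X_N(0)$, and define
\begin{equation}\label{eq.Kc}
K=\frac{\delta}{\mu a}=\frac{N\delta^2}{\lambda\mu},\qquad
c=\frac{\delta h(n)}{\mu}=\Big(\frac{\mu}{\delta n}+\frac1K\Big)^{-1}.
\end{equation}
Then $c=K/(1+\delta N/(\lambda n))$, so $c\le K$ and $\log c=m_N$. The hypotheses of the theorem
imply that $c\to\infty$, and hence $K\to\infty$; this is all that we shall use. Since $K$, $c$ and
$\delta T_N$ do not depend on the unit of time, we again take $\mu=1$.

Let $\tau=2\delta^{-1}\log K$ and $\eps=51(1+2\log K)/K$, and note that $\eps\to0$ and
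$\eps\delta\tau\to0$. As $a=\delta/K\le1/K$, Theorem~\ref{thm.compare} gives
\begin{equation}\label{eq.horizon}
\big|\Pr_k(T_N\le t)-q(t)^{h(k)}\big|\le\eps\qquad(1\le k\le N,\ \ 0\le t\le\tau).
\end{equation}

\emph{The distribution.} For $w>-\log c$, put $t_w=(\log c+w)/\delta$ and
\[
G(w)=q(t_w)^{h(n)}=(1+v)^{-c/\delta},\qquad\text{where } v=\frac{\delta}{ce^w-1}.
\]
Since $\delta/(ce^w)\le v/(1+v)\le\log(1+v)\le v$, we have
\begin{equation}\label{eq.gumbel}
\exp\Big(-\frac1{e^w-1/c}\Big)\le G(w)\le\exp(-e^{-w}).
\end{equation}
Now $\tau=t_{w^*}$, where $w^*=2\log K-\log c\ge\log K\to\infty$. So, for each fixed $w$, we have
$0<t_w\le\tau$ when $N$ is large. By \eqref{eq.horizon} and \eqref{eq.gumbel},
\[
\Pr_n(\delta T_N-m_N\le w)=G(w)+o(1)\to e^{-e^{-w}}.
\]

\emph{The mean.} Every state $k$ has $h(k)\le1/a=K/\delta$. Hence, for $K\ge2$,
\begin{equation}\label{eq.tail}
1-q(\tau)^{h(k)}\le h(k)\log\frac1{q(\tau)}\le\frac{K}{K^2-1}\le\eps,
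\qquad\text{and so}\qquad \Pr_k(T_N>\tau)\le2\eps,
\end{equation}
by \eqref{eq.horizon}. The Markov property then gives $\Pr_n(T_N>j\tau)\le(2\eps)^j$ for all
$j\ge1$, so that
\[
\delta\int_\tau^\infty\Pr_n(T_N>t)\,dt\le\delta\tau\sum_{j\ge1}(2\eps)^j=o(1).
\]
On $[0,\tau]$ we apply \eqref{eq.horizon}, at a cost of at most $\eps\delta\tau=o(1)$, and
substitute $t=t_w$. This yields
\[
\delta\,\E_nT_N=\int_{-\log c}^{w^*}(1-G(w))\,dw+o(1)
=\log c+\int_0^{w^*}(1-G(w))\,dw-\int_{-\log c}^0G(w)\,dw+o(1).
\]
Once $c\ge2$, \eqref{eq.gumbel} bounds the last two integrands by $2e^{-w}$ and $e^{-e^{-w}}$
respectively. By dominated convergence,
\[
\delta\,\E_nT_N-m_N\to\int_0^\infty\Pr(W>w)\,dw-\int_{-\infty}^0\Pr(W\le w)\,dw=\E W=\gamma .
\]
Both assertions of Theorem~\ref{thm.main} are now proved. \qed

\section{Finite populations and small initial states}\label{sec.finite}

The inequalities \eqref{eq.horizon}--\eqref{eq.tail} hold for each fixed $N$ with $K\ge2$, so they
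also give error bounds. We have not tried to optimise the constants.

\begin{corollary}\label{cor.rate}
Let $0<\lambda<\mu$ and $1\le n\le N$. Define $K$ and $c$ by \eqref{eq.Kc}, suppose that $K\ge2$,
and let $\eps=51(1+2\log K)/K$. Then
\begin{align}
\sup_{t\ge0}\big|\Pr_n(T_N\le t)-q(t)^{h(n)}\big|&\le2\eps,\label{eq.uniform}\\
\sup_{w\in\mathbb R}\big|\Pr_n(\delta T_N-\log c\le w)-e^{-e^{-w}}\big|&\le2\eps+2/c.
\label{eq.rate}
\end{align}
\end{corollary}

\begin{proof}
Take $\mu=1$. For $t\le\tau$, the bound in \eqref{eq.uniform} follows from \eqref{eq.horizon}. For
$t>\tau$, both $\Pr_n(T_N\le t)$ and $q(t)^{h(n)}$ lie in $[1-2\eps,1]$, by \eqref{eq.tail} and
monotonicity in~$t$.

For \eqref{eq.rate}, set $G(w)=0$ when $w\le-\log c$, and write $x=e^{-w}$. By \eqref{eq.uniform}
and the upper bound in \eqref{eq.gumbel}, it suffices to show that $e^{-x}-G(w)\le2/c$. If
$x\ge c/2$, this holds because $e^{-x}\le1/x$. If $x<c/2$, then \eqref{eq.gumbel} gives
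$G(w)\ge\exp(-x-2x^2/c)$, and so $e^{-x}-G(w)\le2x^2e^{-x}/c\le2/c$.
\end{proof}

In the setting of Theorem~\ref{thm.main}, the Kolmogorov distance to the Gumbel law is therefore
\[
O\Big(\frac{\log\big(N(\mu-\lambda)^2\big)}{N(\mu-\lambda)^2}
+\frac1{(\mu-\lambda)X_N(0)}\Big),
\]
with one term for each of the two growth hypotheses of the theorem.

The bound \eqref{eq.uniform} also covers initial states that are too small for a Gumbel limit.
With $q(t)=e^{-\theta}$, we have
\[
0\le q(t)^{h(n)}-q(t)^n\le(n-h(n))\,\theta e^{-\theta h(n)}
=an\cdot\theta h(n)e^{-\theta h(n)}\le an=\frac{\delta n}{\mu K}.
\]
So, if $K\to\infty$ while $\delta n/\mu$ stays bounded, the distribution function of $T_N$ is
uniformly within $o(1)$ of $q(t)^n$, which is that of the linear chain. This is the behaviour
obtained by coupling in Section~2 of Brightwell, House and Luczak~(2018) and in Foxall~(2021). The
single formula $q(t)^{h(n)}$ thus describes the extinction time from every initial state,
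everywhere below the critical window.

\end{document}
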